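# Every expanding integer matrix has a connected self-affine tile

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every expanding integer matrix $M$, in every dimension, has a complete residue digit set whose self-affine tile is connected. This answers a question going back to Gröchenig–Haas and Bandt–Gelbrich (1994). Connected tiles were known to exist in dimension at most four and when $|\det M|=2$. We also determine exactly when the connected tile can be chosen to tile by $\mathbb Z^n$, and hence to generate a Haar wavelet basis. The main tool is a dimension-free estimate: $N$ consecutive collinear digits give a connected attractor whenever $N\ge 1.02\,|\det M|$.

## 1. Introduction

A real $n\times n$ matrix $M$ is *expanding* if all its eigenvalues have modulus greater than 1. Throughout,
$$q=|\det M|,\qquad Z=M^{-1}.$$
A *digit set* is a finite family $D=(d_i)$ in $\mathbb R^n$, with repetitions allowed. Its attractor is
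$$T(D)=T(M,D)=\Big\{\sum_{j\ge1}Z^jd_{i_j}\Big\}.$$
If $\Lambda$ is a lattice with $M\Lambda\subset\Lambda$, we call $D$ *complete for $\Lambda$* if it is a complete residue system of $\Lambda/M\Lambda$. "Complete" alone refers to $\Lambda=\mathbb Z^n$. The attractor of a complete digit set tiles $\mathbb R^n$ by lattice translations [LW2] and is called a *self-affine tile*.

### Previous results

Much is known about the topology of these tiles in low dimensions. For the consecutive collinear digits $\{0,v,\dots,(q-1)v\}$, Akiyama, Loridant and Thuswaldner [ALT] determined which planar tiles with $\det M>0$ have cut points. Thuswaldner and Zhang [TZ] found families of 3-balls. In general dimension, a more basic question [GH, BG] has remained open:

> Does every expanding integer matrix have a connected self-affine tile?

Gröchenig and Haas [GH] treated classes of $2\times2$ matrices. Hacon, Saldanha and Veerman [HSV] settled $q=2$. Kirat and Lau [KL] settled $n=2$, Kirat, Lau and Rao [KLR] settled $n=3$, and Akiyama and Gjini [AG] settled $n=4$. The last three papers use consecutive collinear digits, which need not be complete for $\mathbb Z^n$, and a case analysis of the characteristic polynomial.

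### New results

**Theorem 1.** *Let $M$ be an expanding integer $n\times n$ matrix.*

(a) *There is a complete digit set $D$ such that $T(M,D)$ is connected.*

(b) *If $n\ge2$, there is a nonempty open cone in $(\mathbb R^n)^q$ all of whose members have connected attractors. Consequently, a positive proportion of the complete digit sets, ordered by norm, give connected tiles.*

(c) *If $\mathbb Z^n/M\mathbb Z^n$ is cyclic, the digit set in* (a) *can be chosen in $\mathbb Zv$ for some $v\in\mathbb Z^n$.*

A tile that tiles by $\mathbb Z^n$ itself generates a Haar wavelet basis with dilation $M$ [GM]. Such a tile need not exist: Potiopa found a $4\times4$ counterexample (see the corrigendum to [LW1]). Lagarias and Wang [LW1, LW2] proved existence, without connectedness, when $q>n$ and the characteristic polynomial is irreducible. We obtain a criterion valid for all matrices.

**Theorem 2.** *For an expanding integer matrix $M$ the following are equivalent.*

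(i) *For some complete $D$, the set $T(M,D)$ tiles by $\mathbb Z^n$.*

(ii) *For some complete $D$, the set $T(M,D)$ is connected and tiles by $\mathbb Z^n$.*

(iii) *The $\mathbb Z[M]$-module $\mathbb Z^n$ can be generated by $q-1$ elements.*

*In particular, all three hold when $q>n$.*

Both theorems rest on the next one. Put $\gamma(t)=\int_{-t}^te^{-\pi s^2}ds$. This function is strictly concave and bounded on $[0,\infty)$, with $\gamma'(0)=2$. So it has a unique positive fixed point $1/\kappa$, and $\gamma(t)>t$ for $0<t<1/\kappa$. Numerically $\kappa\approx1.0136$. The bound $1-\gamma(t)\le e^{-\pi t^2}/(\pi t)$ at $t=50/51$ proves $\kappa<1.02$.

The *height* of a polynomial or power series is the supremum of the moduli of its coefficients.

**Theorem 3.** *Let $M$ be a real expanding matrix of any size, and let $N>\kappa q$ be an integer. There is a power series $g\in1+z\mathbb Z[[z]]$ of height at most $N-1$ with $g(Z)=0$. Hence $T(M,\{0,v,\dots,(N-1)v\})$ is connected for every $v$. If $M$ is an integer matrix, $g$ can be taken to be a polynomial.*

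In no dimension can $\kappa$ be replaced by a number less than 1. Indeed, for the companion matrix of $x^n-q$ and $2\le N<q$, a cyclic vector $v$ gives a product of Cantor sets. Earlier threshold results concern two digits [SS] or planar integer matrices [LLX, Q].

Kirat, Lau and Rao conjectured that $N=q$ always suffices for integer matrices. We do not prove this conjecture. Theorem 3 comes within two per cent of it, and Theorem 1 is proved without it.

### Method

A *relation* is a polynomial $g\in\mathbb Z[z]$ with $g(Z)=0$. A relation of height $q$ always exists. The difficulty is that its constant term $k$ might exceed 1.

We turn this possibility to our advantage. If $k\ge2$, we use $q$ collinear digits with gaps $1$ and $k$. The given relation bridges the gaps of length $k$. The difference set is now almost twice as long as before, or longer, so Theorem 3 bridges the gaps of length 1. These contacts survive perturbation, which lets us pass to a complete digit set. If $k=1$ always, we obtain such stable contacts by moving one digit slightly.

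### Standard facts

**(F1)** [Ha, KL] The set $T=T(D)$ is connected if and only if the graph joining $i$ and $j$ whenever $d_i-d_j\in T-T$ is connected. In that case $T$ is also path connected and locally connected.

**(F2)** [Ba, LW2] If $D$ is complete for $\Lambda$, then $T(D)+\Lambda=\mathbb R^n$ and $T(D)$ is the closure of its interior.

**(F3)** [LW2, Theorem 6.1] Suppose that $D$ is complete for $\Lambda$, that $D-D$ generates $\Lambda$ as a $\mathbb Z[M]$-module, and that $T(D)$ does not tile by $\Lambda$. Then there are an $M$-invariant subspace $W\ne\mathbb R^n$ and a partition of $D$ into classes of size at least two, each contained in a coset of $W$.

Fact (F3) is the part of the Lagarias–Wang quasi-product form theorem that we need.

## 2. Proof of Theorem 3

Producing multiples of small height by the geometry of numbers is classical; see [BV]. That method does not control the extreme coefficients. We control the lowest one by extra linear constraints coming from a Blaschke product.

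**Lemma 2.1.** *Let $a_1,\dots,a_s\in\mathbb R^L$ satisfy $\|a_i\|_2\le A_i$, and let $A_i,t_i>0$. Then*
$$\operatorname{vol}\{x\in(-\tfrac12,\tfrac12)^L:\ |\langle a_i,x\rangle|\le t_i\text{ for all }i\}\ \ge\ \prod_i\gamma(t_i/A_i).$$

*Proof.* Let $S$ be the intersection of the slabs. By Šidák's inequality [Si], the measure of $S$ for the Gaussian density $e^{-\pi\|x\|^2}$ is at least the stated product.

Following Kanter [Ka] and Vaaler [Va], replace the Gaussian coordinates one at a time by coordinates uniform on $(-\frac12,\frac12)$. The measure of the section of $S$ at $x_j=t$ is an even function of $t$, and it is log-concave by Prékopa's theorem. So it is nonincreasing in $|t|$. Since $\gamma(t)\le\min(2t,1)$, the uniform law gives each symmetric interval at least as much mass as the Gaussian law. Hence no replacement decreases the measure of $S$. ∎

*Proof of Theorem 3.* We may replace $M$ by the companion matrix of its characteristic polynomial. Let $v$ be a cyclic integer vector for it, and let $\lambda_1,\dots,\lambda_n$ be the eigenvalues. Put $\alpha_i=1/\lambda_i$ and
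$$B(z)=\prod_{i=1}^n\frac{z-\alpha_i}{1-\bar\alpha_iz}=\sum_{j\ge0}b_jz^j .$$
The $b_j$ are real and $|B|=1$ on the unit circle. Thus $\sum b_j^2=1$. Also $|b_0|=1/q$.

For a real polynomial $h$ put $\beta(h)=\sum_jb_jh_j$. If $h(Z)v=0$, then $h$ is divisible by $\prod(z-\alpha_i)$, so $h/B$ is a polynomial. Averaging over the unit circle gives
$$\beta(h)=\int h\bar B=\int h/B=h(0)/b_0 .$$
Therefore the linear functional $h\mapsto h(0)-b_0\beta(h)$ factors through $h\mapsto h(Z)v$. So there is a constant $C_1$, independent of $\deg h$, with
$$|h(0)|\le|\beta(h)|/q+C_1\|h(Z)v\|.\tag{1}$$

Since $q/N<1/\kappa$, we can fix $\tau\in(0,1)$ with
$$\theta:=(N/q)\,\gamma(\tau q/N)>1 .$$
Let $\ell_1,\dots,\ell_n$ be the coordinates in a real Jordan basis, numbered so that $|\ell_i(M^sv)|\le C_2s^n|\lambda_i|^s$ for $s\ge1$.

Fix $\eta>0$. Let $\mathcal K\subset\mathbb R^L$ be the symmetric convex set of real polynomials $g$ of degree less than $L$ satisfying
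$$|g_j|<N,\qquad \Big|\sum_{i\ge0}b_ig_{j+i}\Big|\le2\tau q\qquad(0\le j<L),$$
$$|\ell_i(M^Lg(Z)v)|\le\eta\qquad(1\le i\le n).$$
The functionals involving the $b_i$ have Euclidean norm at most 1. The last $n$ functionals have norms at most $C_2L^{n+1}|\lambda_i|^L$. Apply Lemma 2.1 to $x=g/(2N)$, using $\prod|\lambda_i|=q$ and $\gamma(t)\ge t$ for small $t$. For large $L$ this gives
$$\operatorname{vol}\mathcal K\ \ge\ (2N)^L\gamma(\tau q/N)^L\cdot c_\eta L^{-n(n+1)}q^{-L}\ =\ 2^Lc_\eta L^{-n(n+1)}\theta^L\ >\ 2^L,$$
where $c_\eta>0$ does not depend on $L$.

By Minkowski's theorem, $\mathcal K$ contains a nonzero integer polynomial. Write it as $g=z^sh$ with $h(0)\ne0$. The constraint with $j=s$ gives $|\beta(h)|\le2\tau q$. Since the powers of $Z$ are bounded,
$$\|h(Z)v\|=\|Z^{L-s}M^Lg(Z)v\|\le C_3\eta,$$
with $C_3$ independent of $L$ and $\eta$. For small $\eta$, inequality (1) yields
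$$|h(0)|\le2\tau+C_1C_3\eta<2 .$$
After a change of sign, $h(0)=1$. The height of $h$ is at most $N-1$.

If $M$ is integral, then $M^Lg(Z)v$ is an integer vector. It is therefore zero when $\eta$ is small, and $h$ is the required polynomial. In general, let $\eta\to0$ and take a coefficientwise limit of a subsequence of the polynomials $h$. The limit series annihilates $v$, hence all of $\mathbb R^n$.

Finally, let $g$ be the series or polynomial obtained. For any vector $w$, the identity $w=-\sum_{j\ge1}g_jZ^jw$ shows that $w\in T-T$, where $T=T(\{0,w,\dots,(N-1)w\})$. Now apply (F1). ∎

## 3. Stable contacts

We use a simple version of the recurrent compact sets of Moreira and Yoccoz [MY]. Put
$$\Delta_L(D)=\sum_{j=1}^LZ^j(D-D),\qquad\text{so that}\qquad\Delta_L+Z^L\Delta_{L'}=\Delta_{L+L'}.$$
Write $K^\rho$ for the closed $\rho$-neighbourhood of $K$.

A compact set $K$ is *recurrent* for $D$ if there is $\rho>0$ such that
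$$K^\rho\subset\Delta_L(D)+Z^LK\quad\text{for all sufficiently large }L.\tag{2}$$
A vector is *stable* for $D$ if it lies in a recurrent set. The negative of a stable vector is stable.

**Lemma 3.1.**

(a) *Stable vectors lie in $T(D)-T(D)$.*

(b) *If $K$ is recurrent for $D$, then a fixed neighbourhood of $K$ is recurrent for all $D'$ sufficiently close to $D$.*

(c) *If $y$ is stable, so is every $x\in\Delta_m(D)+Z^my$.*

*Proof.* (a) Iterate (2).

(b) Suppose (2) holds for $L\ge L_0\ge1$. If $D'$ is close enough to $D$, then
$$K^\rho\subset\Delta_L(D')+Z^LK^{\rho/2}$$
for the finitely many $L$ with $L_0\le L<2L_0$. Composing these inclusions gives the same statement for all $L\ge L_0$. So $K^{\rho/2}$ is recurrent for $D'$.

(c) Let $K\ni y$ satisfy (2). The set $\Delta_m+Z^mK^\rho$ contains a neighbourhood of $x$, and it lies in $\Delta_{m+L}+Z^{m+L}K$ for all large $L$. So $K\cup\{x\}$ is recurrent. ∎

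**Lemma 3.2.** *Let $X=T(E)$ have an interior point $p$. Put*
$$K=(X-p)\cup(p-X),\qquad U=(X-\operatorname{int}X)\cup(\operatorname{int}X-X).$$
*Every compact subset of $U$ lies in $\Delta_L(E)+Z^LK$ for all large $L$. In particular, if $D-D\supset E-E$, then $K$ is recurrent for $D$ and $0$ is stable for $D$.*

*Proof.* By compactness there is $\rho>0$ such that each point of the given compact set has the form $\pm(a-b)$, where $a\in X$ and the closed $\rho$-ball about $b$ lies in $X$.

Write $a=\sum_{j\ge1}Z^je_j$ with $e_j\in E$, and put
$$a'=\sum_{j=1}^LZ^je_j+Z^Lp .$$
For large $L$, uniformly in $a$, we have $\|a'-a\|\le\rho$. Then $b'=b+a'-a$ lies in $X$, so $b'\in\sum_{j=1}^LZ^jE+Z^LX$. Hence
$$a-b=a'-b'\in\Delta_L(E)+Z^L(p-X).$$
The other sign follows by symmetry. For the last assertion, note that $K$ is a compact subset of the open set $U$ and contains $0$. ∎

Call $D$ *stably connected* if $0$ is stable and the graph joining $i$ and $j$ whenever $d_i-d_j$ is stable is connected. By Lemma 3.1 and (F1), this is an open condition which implies that $T(D)$ is connected. It is preserved by scaling $D$ and by repeating digits.

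We say that $x$ has a *finite expansion* if $x\in\Delta_m(D)$ for some $m$. Lemma 3.1(c) gives the criterion we shall use.

**Criterion 3.3.** *If $0$ is stable for $D$, and the differences $d_i-d_j$ with finite expansions form a connected graph, then $D$ is stably connected.*

## 4. Matrices with a cyclic vector

In this section $M$ is an expanding integer matrix with a cyclic vector $v\in\mathbb Z^n$. Put
$$R=\mathbb Z[M],\qquad E=\{0,v,\dots,(q-1)v\}.$$
Since $R/MR\cong\mathbb Z/q\mathbb Z$, the set $E$ is complete for the lattice $Rv$. In particular, $T(E)$ has nonempty interior.

A relation $g=g_0+\dots+g_mz^m$ is *basic* if
$$g_0\ne0,\qquad|g_m|=q,\qquad|g_j|\le q-1\quad(j<m).$$
Necessarily $m\ge1$. The existence of basic relations is known [KLR, HKL]. We need a slight refinement.

**Lemma 4.1.** *The set $T(E)$ tiles by $Rv$. For each $k\ge0$ there is a basic relation $g$, of degree $m$ say, with $|g_{m-j}|\le q/2$ for $1\le j\le\min(k,m)$.*

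*Proof.* No nonzero multiple of $v$ lies in a proper invariant subspace. So $X=T(E)$ tiles by $Rv$, by (F3).

Let $\sigma\in R$ and $E_L=\sum_{j<L}M^jE$. For large $L$, the set $M^LX=X+E_L$ contains a large ball. Hence it contains $X+y$ and $X+y+\sigma v$ for some $y\in Rv$. Distinct translates meet in null sets, so $y$ and $y+\sigma v$ both lie in $E_L$. Thus every $\sigma\in R$ equals $p(M)$ for some $p\in\mathbb Z[x]$ of height at most $q-1$.

We have $q\in MR$. Choose integers $G_1,\dots,G_k$ of modulus at most $q/2$, one after another, so that
$$q+G_1M+\dots+G_jM^j\in M^{j+1}R\qquad(j\le k).$$
By the previous paragraph there is $p$ of height at most $q-1$ such that
$$G(x)=q+G_1x+\dots+G_kx^k+x^{k+1}p(x)$$
annihilates $M$. Take $g(z)=z^{\deg G}G(1/z)$. ∎

Suppose $a$ and $b$ are basic relations with constant term 1, and $m=\deg a$. Then
$$a*b=a-\operatorname{sgn}(a_m)z^mb$$
is again a basic relation with constant term 1. The limit of $a*(a*(\cdots*a))$ is a power series $a^\infty$ satisfying
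$$a^\infty(0)=1,\qquad a^\infty(Z)=0,\qquad\operatorname{height}(a^\infty)\le q-1.\tag{3}$$

**Proposition 4.2.** *Suppose some basic relation has constant term $k\ge2$. Then there is $A\subset\mathbb Z$ with $|A|=q$ such that $Av$ is stably connected.*

*Proof.* We have $2\le k\le q-1$, so $q\ge3$. Put
$$A=\{0,1,\dots,k-1\}\cup\{k-1+ik:\ 1\le i\le q-k\},\qquad N=k(q-k+1).$$
Then $|A|=q$, and consecutive elements of $A$ differ by $1$ or $k$. Every integer in $[0,N-1]$ has the form $(k-1+ik)-r$ with $0\le i\le q-k$ and $0\le r<k$. So $A-A$ consists of all integers of modulus at most $N-1$. Moreover,
$$N\ge2(q-1)\ge\tfrac43q>\kappa q,\qquad N-1\ge q .$$

By Lemma 3.2, $0$ is stable for $Av$. The given relation has height $q$, so it provides a finite expansion of $kv$. Theorem 3 provides a finite expansion of $v$. Criterion 3.3 applies. ∎

**Proposition 4.3.** *Suppose $n\ge2$, $q\ge3$, and every basic relation has constant term $\pm1$. Then there is a stably connected digit set with $q$ digits.*

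*Proof.* For a signed monomial $\varepsilon=\pm z^L$, consider
$$D_\varepsilon=\{0,\ v,\ \dots,\ (q-2)v,\ (q-1)v+\varepsilon(Z)v\}.$$
As $L\to\infty$ this digit set tends to $E$. So $0$ is stable for it when $L$ is large, by Lemmas 3.2 and 3.1(b). It suffices to find $\varepsilon$ of arbitrarily large degree for which both $v$ and $v+\varepsilon(Z)v$ have finite expansions.

Call a pair $(c,u)$ of integer polynomials *admissible* if, for every $j$,
$$|c_j|\le q-1,\qquad u_j\in\{0,\operatorname{sgn}c_j\},\qquad u_j\ne0\ \text{ if }\ |c_j|=q-1 .$$
For such a pair, $(c_j+u_j\varepsilon(Z))v\in D_\varepsilon-D_\varepsilon$ for every $j$. Write $\equiv$ for congruence modulo relations. We shall establish the following statement.

> $(\ast)$ For each $\delta\in\{0,1\}$ there is an admissible pair with $c_0=1$, $u_0=\delta$ and $c+\varepsilon u\equiv r$, where $r\in\mathbb Z[z]$ has height at most 1 and support disjoint from that of $c$.

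This is enough. Since $q\ge3$, the pair $(c-r,u)$ is also admissible. The congruence $(c-r)+\varepsilon u\equiv0$ then gives a finite expansion of $(1+\delta\varepsilon(Z))v$.

Let $a$ be a basic relation of least degree $m_0$, normalized by $a_0=1$. Let $k$ be the least positive index with $a_k\ne0$.

*Case 1: $k<m_0$.* Lemma 4.1 gives a basic relation $b$ with $b_0=1$, of degree $m_1\ge m_0>k$, such that
$$|b_{m_1-k}|\le\lfloor q/2\rfloor\le q-2 .$$
Let $g=a*(a*(\cdots*b))$, with many factors $a$, and let $m=\deg g$. Then $m$ can be made arbitrarily large, and we may assume $m>2k$. The least positive index with $g_k\ne0$ is still $k$, and $|g_{m-k}|\le q-2$. Put
$$\varepsilon=\operatorname{sgn}(g_kg_m)z^{m-k},\qquad c=g-\operatorname{sgn}(g_m)z^m-\delta\varepsilon,\qquad u=\delta+\sum_{j\ge1}\operatorname{sgn}(c_j)z^j .$$
The pair $(c,u)$ is admissible. The lowest term of $\varepsilon(u-\delta)$ is $\operatorname{sgn}(g_m)z^m$. Hence $c+\varepsilon u=g+r$, where $r$ has height at most 1 and involves only exponents greater than $m$. This proves $(\ast)$.

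*Case 2: $k=m_0$.* Now $M^{m_0}=\pm qI$, and taking determinants gives $m_0=n$. Choose $w=\pm z^n$ with $qw\equiv1$, and put $W_m=w+\dots+w^m$. Then
$$1-(q-1)W_m\equiv w^m .$$
Take $\varepsilon=zw^J$ with $J$ large, and put
$$c=\sum_{i=0}^{n-1}s_iz^i\big(1-(q-1)W_{e_i}\big),\qquad u=\sum_{i=0}^{n-1}s_iz^i(\delta_i-W_{e_i}).$$
Here $s_0=1$ and $\delta_0=\delta$. The other signs $s_i$, the other $\delta_i\in\{0,1\}$, and the positive integers $e_i$ are still to be chosen. Every choice gives an admissible pair, and $c\equiv\sum_is_iz^iw^{e_i}$.

The $i$-th summand of $\varepsilon u$ has exponents congruent to $i+1$ modulo $n$. Its lowest term does not depend on $e_i$, and equals
$$t_i=\begin{cases}s_iz^{i+1}w^J&\text{if }\delta_i=1,\\-s_iz^{i+1}w^{J+1}&\text{if }\delta_i=0.\end{cases}$$
Set $\delta_i=1$ for $0<i<n-1$. For $i=0,\dots,n-2$ in turn, define $s_{i+1}$ and $e_{i+1}$ by
$$s_{i+1}z^{i+1}w^{e_{i+1}}=-t_i .$$
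Since $n\ge2$, we are still free to choose $\delta_{n-1}$. The two possible values of $t_{n-1}$ are $\pm w^{J+1}$ and $\mp w^{J+2}$. Choose the one with the minus sign, and define $e_0$ by $w^{e_0}=-t_{n-1}$.

With these choices,
$$c+\varepsilon u\equiv r:=\varepsilon u-\sum_it_i .$$
In each residue class modulo $n$, the exponent of the relevant $t_i$ is the largest exponent occurring in $c$, and all exponents of $r$ in that class are larger. This proves $(\ast)$. ∎

## 5. Proof of Theorem 1

**Lemma 5.1.** *Let $M=M_1\oplus M_2$. Suppose $D_1=(a_i)$ is stably connected for $M_1$ and has at least two digits. Suppose $D_2=(b_j)$ is such that $X=T(M_2,D_2)$ is connected and is the closure of its interior. Then $M$ has a stably connected digit set with $|D_1||D_2|$ digits.*

*Proof.* Let $K$ and $U$ be the sets of Lemma 3.2 for $X$. A product of recurrent sets is recurrent for $D_1\times D_2$. So $\{0\}\times K$ lies in a recurrent set, and each row $D_1\times\{b_j\}$ is connected by stable differences. By Lemma 3.1(b), both properties persist under small perturbations of the digits.

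Take a spanning tree of the graph in (F1) for $D_2$. The differences along its edges lie in $X-X\subset\overline U$ and can be varied independently. So there are $b'_j$, arbitrarily close to $b_j$, with $b'_j-b'_l\in U$ for each edge $jl$ of the tree.

Form $D$ from $D_1\times D_2$ by replacing $(a_1,b_j)$ with $(a_1,b'_j)$ for every $j$. The second column is unchanged, so $D-D\supset\{0\}\times(D_2-D_2)$. By Lemma 3.2, for each edge $jl$ of the tree and large $L$,
$$(0,b'_j-b'_l)\in\Delta_L(D)+Z^L(\{0\}\times K).$$
These differences are stable by Lemma 3.1(c). So the first column is connected by stable differences, and it meets every row. ∎

*Proof of* (a) *and* (b). We use induction on $n$. For $n=1$, the digits $\{0,\dots,q-1\}$ give an interval.

Let $n\ge2$. Since $q\mathbb Z^n\subset M\mathbb Z^n$, the complete digit sets form a nonempty union of cosets of $q(\mathbb Z^n)^q$. Any nonempty open cone contains a positive proportion of each such coset. So it suffices to construct the cone. Let $\mu$ be the minimal polynomial of $M$. There are three cases.

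*Case $|\mu(0)|=2$.* Apply Lemma 4.1 to the companion matrix of $\mu$. The resulting basic relation has constant term $\pm1$, and it is also a relation for $M$. By (3), there is a series $g$ of height 1 with $g(0)=1$ and $g(Z)=0$. For any digit set $D$ and any $d,d'\in D$,
$$d-d'=-\sum_{j\ge1}g_jZ^j(d-d')\in T(D)-T(D).$$
So every attractor is connected.

In the other two cases we find a rational invariant decomposition $M=M_1\oplus M_2$, where $M_2$ may be absent, such that $M_1$ has a stably connected digit set with $|\det M_1|$ digits.

*Case $|\mu(0)|\ge3$ and $\deg\mu\ge2$.* By the rational canonical form we may take $M_1$ to be the companion matrix of $\mu$. Proposition 4.2 or 4.3 applies to it.

*Case $M=aI$ with $s=|a|\ge3$.* Take $M_1=aI$ in dimension two. With $J=\{0,\dots,s-1\}$, let
$$D_1=(J\times\{0\})\cup(\{0,s-1\}\times J)\cup\{(s,0),(0,s)\}.$$
Its difference set contains $J^2-J^2$, and $T(M_1,J^2)$ is a square. So $0$ is stable. Each coordinate vector $e$ has the finite expansion $e=M_1^{-1}(ae)$, and $D_1$ is connected by unit steps. Thus $D_1$ is stably connected. It has $3s\le s^2$ elements, and we repeat digits to obtain $s^2$.

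If $M_2$ is present, it preserves a lattice, so by induction it has a connected tile with $|\det M_2|$ digits. Then (F2) and Lemma 5.1 apply. In either event, $M$ has a stably connected digit set with $q$ digits. The set of all such digit sets is the required open cone.

*Proof of* (c). Let $v$ generate $\mathbb Z^n/M\mathbb Z^n$. Then $E=\{0,v,\dots,(q-1)v\}$ is complete. So $T(E)$ has interior, and $v$ is a cyclic vector.

If some basic relation has constant term $\pm1$, then $T(E)$ is connected by (3) and (F1). Otherwise Proposition 4.2 gives integers $a_0,\dots,a_{q-1}$ such that $(a_iv)$ is stably connected. For a large integer $t$, the digit set $\{(tqa_i+i)v:0\le i<q\}$ is complete, and after division by $tq$ it is close to $(a_iv)$. So its tile is connected. ∎

## 6. Proof of Theorem 2

Clearly (ii) implies (i).

**(i) implies (iii).** Translate $D$ so that $0\in D$, and let $\Lambda$ be the $\mathbb Z[M]$-module generated by the other $q-1$ digits. It has full rank because $T(D)$ has interior. The $q$ digits are distinct modulo $M\Lambda$, so $D$ is complete for $\Lambda$. By (F2), $T(D)+\Lambda=\mathbb R^n$. Since $T(D)$ has measure 1, we get $\Lambda=\mathbb Z^n$.

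**(iii) implies (ii).** The case $n=1$ is trivial. If $q=2$, then $\mathbb Z^n=\mathbb Z[M]v$ for some $v$, and $\{0,v\}$ works by Lemma 4.1 and (3). So assume $n\ge2$ and $q\ge3$.

Identify a digit set $(0,d_1,\dots,d_{q-1})$ with a point of $\mathcal X=(\mathbb C^n)^{q-1}$. Translating the digits does not affect connectedness. So Theorem 1 gives a nonempty open cone $\Omega\subset(\mathbb R^n)^{q-1}$ of digit sets with connected attractors. We find a point of $\Omega$ to which (F3) applies.

*Step 1: two exceptional sets.* Let $r$ be the number of invariant factors of $M$. Then $\mathbb C^n$ is generated by $r$ vectors over $\mathbb C[M]$, every eigenspace has dimension at most $r$, and $q\ge2^r$. In particular, $q-r\ge2$ and $q/2\ge r$.

Let $Y\subset\mathcal X$ be the algebraic set of tuples that do not generate $\mathbb C^n$ over $\mathbb C[M]$. Each such tuple is annihilated by a left eigenvector of $M$. Hence
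$$\dim Y\le(r-1)+(n-1)(q-1)\le\dim\mathcal X-2 .$$

Let $Y'\subset\mathcal X$ consist of the tuples for which the $q$ digits can be partitioned into classes of size at least two, so that the differences within classes do not generate $\mathbb C^n$. For each of the finitely many partitions, at least $q/2\ge r$ of these differences can be prescribed independently. So $Y'$ is a proper algebraic subset of $\mathcal X$.

*Step 2: a congruence class.* Let $y$ be a $(q-1)$-tuple generating $\mathbb Z^n$. By Fitting's lemma,
$$(\mathbb Z/q\mathbb Z)^n=G_0\oplus G_1,$$
where $M$ is nilpotent on $G_0$ and invertible on $G_1$. Some power of $M$ is the projection onto $G_1$, and $\mathbb Z^n/M\mathbb Z^n\cong G_0/MG_0$.

Choose an integer tuple $y^*$ whose $G_0$-components represent the nonzero classes of $G_0/MG_0$, and whose $G_1$-components are those of $y$. Then $(0,y^*)$ is complete. The submodule generated by $y^*$ modulo $q$ contains both sets of components. These generate $G_0$, by nilpotence, and $G_1$. So $y^*$ generates $(\mathbb Z/q\mathbb Z)^n$.

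*Step 3: a line avoiding $Y$.* Since $y\notin Y$ and $Y$ has codimension at least two, the directions $u$ for which $y+\mathbb Cu$ meets $Y$ lie in a proper algebraic subset of $\mathcal X$. So do the directions for which this line is contained in $Y'$.

The integer points of $\Omega$ congruent to $y^*-y$ modulo $q$ contain arbitrarily large grids, so they are Zariski dense. Choose such a point $u$ outside both exceptional sets of directions, and put $d(t)=y+tu$.

Consider the $n\times n$ minors of the matrix with columns $M^jd_i(t)$, where $0\le j<n$. They lie in $\mathbb Z[t]$ and have no common complex zero. So the ideal they generate contains a positive integer $c$. For every integer $t$, the tuple $d(t)$ therefore generates $\mathbb Z^n$ modulo each prime not dividing $c$.

Choose $t\equiv1\pmod q$, divisible by every prime that divides $c$ but not $q$. Then $d(t)\equiv y^*\pmod q$, and $d(t)\equiv y$ modulo the remaining prime factors of $c$. So $(0,d(t))$ is complete, and it generates $\mathbb Z^n$ modulo every prime. Hence it generates $\mathbb Z^n$.

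For large positive $t$ of this kind, $d(t)\in\Omega\setminus Y'$. Its tile is connected, and it tiles by $\mathbb Z^n$ by (F3). ∎
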